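\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{How Much Alignment Does Nondistortionary\\ Belief Elicitation Require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An experimenter asks $m$ belief questions that depend on a subject's action, and wants both truthful answers and an undistorted action. Chen, Wang, and Zhang (2026a) show that the questions must be jointly aligned with the task payoff, provided that they stay incentivizable under perturbation and that the task meets conditions on its adjacency graph. We remove the robustness requirement. For payoffs in general position, joint alignment is necessary if and only if the adjacency graph is $(m+2)$-connected. If the graph merely has no cut-vertex, at most $2m$ supplemental questions make any incentivizable profile jointly aligned, and $2m$ is optimal for every $m$. Robustness therefore multiplies the number of questions by at most three; without general position the factor is unbounded. We extend the connectivity threshold to product tasks, and we characterize robust incentivizability for every task and every $m$.
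\end{abstract}

\section{Introduction}

Many experiments let subjects act and then ask what they believe about the consequences. A subject may take a test, for instance, and then answer several questions about her performance (Exley and Kessler, 2022). If these answers are paid, she may change her action so as to make them more rewarding. The experimenter needs to know which lists of questions can be paid without this effect. Such lists are called \emph{incentivizable}.

P\k{e}ski and Stewart (2025, henceforth PS25) answer this for a single question in three classes of tasks. Their tool is the \emph{adjacency graph}, which joins two actions if they are the only optimal ones at some belief. Chen, Wang, and Zhang (2026a, henceforth CWZ) allow $m$ questions. Their Theorem~1 says that a profile of questions is \emph{robustly} incentivizable if and only if it is \emph{jointly aligned} with the task payoff. It assumes that the graph has no cut-vertex and that its cycles satisfy a length condition and a rank condition. Robustness asks that a whole family of perturbed profiles be incentivizable, so the theorem does not say what an experimenter can do when she cares only about the profile she actually uses.

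Our first main result determines when robustness can be dropped. Suppose that payoffs are in general position and that there are at least three actions. Then every incentivizable profile of $m$ questions is jointly aligned \emph{if and only if} the adjacency graph is $(m+2)$-connected (Theorem~\ref{thm:conn}). For a multiple-choice question with $k\ge3$ answers, the condition reads $m\le k-3$. Theorem~\ref{thm:prod} gives the corresponding criterion for a series of tasks.

Our second main result says how far alignment can fail below this threshold. If the graph has no cut-vertex, every incentivizable profile becomes jointly aligned after at most $2m$ supplemental questions are added (Theorem~\ref{thm:complete}). The number $2m$ is optimal for every $m$. Thus jointly aligned designs use at most three times as many questions as the best design, and sometimes exactly three times as many. General position matters here: under the hypotheses of CWZ alone, the ratio is unbounded.

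We also complete the robust theory. Theorem~\ref{thm:robust} characterizes robust incentivizability with no hypothesis on the graph, the payoffs or $m$. It shows that the length condition of CWZ is unnecessary, and it identifies exactly the tasks for which their conclusion holds.

The method differs from the cycle products of CWZ. We attach a subspace, called a center, to each edge of the graph. Alignment holds if all edges have the same center. Wherever the center changes, it must contain a combination of just three payoff vectors, and a space of dimension $m$ can accommodate only $m$ independent combinations. This confines the failure of alignment to $3m$ actions. Menger's theorem then gives the connectivity threshold.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:suff} constructs mechanisms for profiles that are not aligned. Section~\ref{sec:nec} proves the necessity results. Section~\ref{sec:general} treats product graphs, cut-vertices and degenerate payoffs, and Section~\ref{sec:lit} discusses related work.

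\section{Belief Elicitation Problem}\label{sec:model}

A \emph{task} $(\Theta,A,u)$ has a finite state space, a finite set of at least two actions, and payoffs $u(a)\in\R^\Theta$. Payoffs and questions are row vectors and beliefs $p\in\Delta(\Theta)$ are columns, so $u(a)p$ is an expected payoff. Let $A(p)$ be the set of optimal actions at $p$, and let $P_a=\{p:a\in A(p)\}$. As in PS25, we assume throughout that each action is the unique optimum at some belief.

An \emph{$m$-profile}, $m\ge1$, assigns to each action a matrix $X(a)\in\R^{m\times\Theta}$ whose rows are the questions. The truthful report is $X(a)p$. The following notions are those of CWZ.

\begin{definition}
An $m$-profile $X$ is
\begin{enumerate}
\item \emph{incentivizable} if there is $V:\R^m\times A\times\Theta\to[0,1]$ such that, for every $p$,
\[\arg\max_{(r,a)}\mathbb E_pV(r,a,\theta)=\{(X(a)p,a):a\in A(p)\};\]
\item \emph{robustly incentivizable} if there are invertible matrices $\mu(a)$ such that $X_t(a)=X(a)+\mu(a)t$ is incentivizable for every $t\in\R^{m\times\Theta}$;
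\item \emph{jointly aligned} if $X(a)=\Gamma(a)(\lambda u(a)+d)+\kappa(a)\one$ for some $\lambda,\kappa(a)\in\R^m$, $d\in\R^{m\times\Theta}$ and invertible matrices $\Gamma(a)$.
\end{enumerate}
\end{definition}

The adjacency graph $G$ has vertex set $A$ and joins $a$ and $b$ if $A(p)=\{a,b\}$ for some $p$. It is connected; this and other basic facts are collected in Lemma~\ref{lem:geom} in Appendix~\ref{app:graph}. We call $G$ \emph{one-block} if it has no cut-vertex. It is \emph{$k$-connected} if it has more than $k$ vertices and stays connected when any $k-1$ or fewer are deleted.

\subsection{Centers}

Let $\V\subset\R^\Theta$ be the space of vectors with coordinate sum zero, and let $\bar v$ be the orthogonal projection of $v$ on $\V$. Put $\Delta_a^b=\bar u(b)-\bar u(a)$. Let $L_a\subset\V$ be the row space of $\bar X(a)$. It records what the answers after action $a$ reveal about the belief.

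It is convenient to add one coordinate. Put $E=\R\times\V$, identify $\V$ with $\{0\}\times\V$, and define
\[e_a=(1,\bar u(a)),\qquad \spn Z=\operatorname{span}\{e_a:a\in Z\},\qquad \Lambda_a=L_a+\spn a .\]
Thus $\dim\Lambda_a\le m+1$. A subspace $O\subset E$ is a \emph{center} of $X$ if $\Lambda_a=O+\spn a$ for all $a$. Intersecting with $\V$ shows that this means
\begin{equation}\label{eq:center}
L_a=\{d-\lambda\bar u(a):(\lambda,d)\in O\}\quad\text{for all }a .
\end{equation}

\begin{lemma}\label{lem:basis}
Let $S$ be a linear space of maps $A\to\V$ with $L_a=\{f(a):f\in S\}$ for all $a$. Then some $f_1,\dots,f_m\in S$ have values that span $L_a$ at every $a$, and $X(a)=\Gamma(a)f(a)+\kappa(a)\one$ with $\Gamma(a)$ invertible, where $f=(f_1,\dots,f_m)$. In particular, $X$ is jointly aligned if and only if it has a center, and then it has a center of dimension at most $m$.
\end{lemma}

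\begin{proof}
Since $\dim L_a\le m$, the tuples that fail to span $L_a$ form a proper algebraic subset of $S^m$. Choose a tuple outside these finitely many subsets. Two matrices with $m$ rows and the same row space differ by an invertible left factor. The last assertion follows from \eqref{eq:center}.
\end{proof}

Call a set $Z$ of actions \emph{independent} if the vectors $e_a$, $a\in Z$, are linearly independent, that is, if the $\bar u(a)$ are affinely independent.

\begin{assumption}[General position]\label{ass:gp}
Every set of at most $3m+3$ actions is independent.
\end{assumption}

This holds for almost all payoffs whenever $|\Theta|\ge\min\{|A|,3m+3\}$. It also holds for every $m$ in the multiple-choice (MCQ) task, where $A=\Theta$ and $u(a;\theta)=\one\{a=\theta\}$.

\section{Incentivization without Joint Alignment}\label{sec:suff}

\subsection{Gluing Scoring Rules}

We use a separate proper scoring rule after each action, in the form given by Savage (1971). If their values agree where two actions tie, a large weight on the task payoff removes all distortion.

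\begin{proposition}\label{prop:glue}
For each $a$, let $\phi_a$ be a strictly convex real function on the affine space $\{X(a)p:p\in\R^\Theta,\ \one p=1\}$, and put $w_a(p)=\phi_a(X(a)p)$. If $w_a=w_b$ on $P_a\cap P_b$ for every edge $ab$, then $X$ is incentivizable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:geom}(b), $w_a(p)$ is the same for all $a\in A(p)$. Call this value $w(p)$. Let $K$ be a common $\ell_1$-Lipschitz constant of the $w_a$ on the simplex. Every segment splits into finitely many pieces, each inside one cell $P_a$, so $w$ is also $K$-Lipschitz.

Choose $\eta>0$ and beliefs $q_a$ at which $a$ beats every other action by at least $\eta$. Fix $a$ and $p$, and let $\rho=\max_bu(b)p-u(a)p$. With $s=\rho/(\rho+\eta)$, the belief $p'=(1-s)p+sq_a$ lies in $P_a$, and $\|p-p'\|_1\le2\rho/\eta$. Since $w_a(p')=w(p')$, we get $|w_a(p)-w(p)|\le4K\rho/\eta$. Hence for $M>4K/\eta$ the maximizers of $w_a(p)+Mu(a)p$ are exactly the actions in $A(p)$.

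For $r$ in the compact set $X(a)\Delta(\Theta)$, choose a subgradient $g_a(r)$ of $\phi_a$ and set
\[V(r,a,\theta)=\phi_a(r)+g_a(r)\cdot\big(X(a;\theta)-r\big)+Mu(a;\theta).\]
These values are bounded. Give all other reports a constant payoff below them. By strict convexity, the unique best report after $a$ is $X(a)p$, and it yields $w_a(p)+Mu(a)p$. Finally, rescale $V$ into $[0,1]$.
\end{proof}

The hypothesis depends on $X$ only through the spaces $L_a$. In particular, it is unaffected by adding zero questions.

\subsection{Comparing Regrets}

Let $H\subset A$ have at least two elements, fix $h_0\in H$, and let $z\in\R^H$ be strictly positive. Let $Q_{H,z}(a)$ consist of the $|H|-1$ questions
\[\frac{u(a)-u(h)}{z_h}-\frac{u(a)-u(h_0)}{z_{h_0}},\qquad h\in H\setminus\{h_0\}.\]
For these questions,
\begin{equation}\label{eq:zperp}
\Lambda_a=z^\perp+\spn a,\qquad\text{where } z^\perp=\Big\{\textstyle\sum_{h\in H}y_he_h:\sum_hy_hz_h=0\Big\}.
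\end{equation}

\begin{proposition}\label{prop:regret}
In any task, the following profiles are incentivizable, with arbitrary strictly positive weights $z(a)$:
\begin{enumerate}
\item[(a)] $X(a)=Q_{H,z(a)}(a)$, provided that $z(\cdot)$ is constant on each component of $G-H$;
\item[(b)] $X(a)=Q_{A\setminus\{a\},z(a)}(a)$, provided that $|A|\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\rho\in\R^H$ let $g(\rho)=\rho-z\min_h(\rho_h/z_h)$ and $\Phi_z(\rho)=\|g(\rho)\|^2$. The coordinates of $g$ are convex and nonnegative, and $g(\rho)=g(\rho')$ exactly when $\rho-\rho'\in\R z$. If $\rho-\rho'\notin\R z$ and $0<s<1$, then
\[\Phi_z(s\rho+(1-s)\rho')\le\|sg(\rho)+(1-s)g(\rho')\|^2<s\Phi_z(\rho)+(1-s)\Phi_z(\rho').\]
So $\Phi_z$ is a strictly convex function of the differences $\rho_h/z_h-\rho_{h_0}/z_{h_0}$. Also, $\Phi_z(\rho)=\|\rho\|^2$ whenever $\min_h\rho_h=0$.

Let $w_a(p)$ be $\Phi_{z(a)}$ evaluated at $\rho_h=(u(a)-u(h))p$. Take an edge $ab$ and $p\in P_a\cap P_b$. Both actions give the same numbers $\rho_h\ge0$, and $\rho_a=\rho_b=0$. In (a), either $a,b\notin H$ and $z(a)=z(b)$, or both values equal $\sum_{h\in H}\rho_h^2$. In (b), both values equal $\sum_{h\in A}\rho_h^2$. Apply Proposition~\ref{prop:glue}.
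\end{proof}

\begin{example}[Rejected options]\label{ex:reject}
Let $A$ be independent with $|A|\ge3$, and use (b) with all weights equal to one. The subject is asked $|A|-2$ questions about the payoff differences among the actions she rejected. By \eqref{eq:zperp},
\[\Lambda_a=\Big\{\textstyle\sum_hy_he_h:\sum_{h\ne a}y_h=0\Big\}.\]
These spaces intersect in $0$, so a center would be $0$. That is impossible, since $\dim\Lambda_a\ge2$. The profile is therefore incentivizable but not jointly aligned.

In the MCQ task more is true. There $m=|\Theta|-2$ and the $e_h$ form a basis of $E$. After a small perturbation of $X$, each $\Lambda_a$ is a hyperplane whose normal is zero at $a$ and positive elsewhere. So \emph{every} nearby profile has the spaces $L_a$ of a profile in (b), and is incentivizable.
\end{example}

\section{Joint Alignment: Necessity}\label{sec:nec}

We start from the Adjacency Lemma of PS25, which CWZ state for several questions. We include the short proof.

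\begin{lemma}\label{lem:adj}
If $X$ is incentivizable and $ab$ is an edge, then $L_a+\R\Delta_a^b=L_b+\R\Delta_a^b$. Equivalently,
\begin{equation}\label{eq:adj}
\Lambda_a+\spn b=\Lambda_b+\spn a .
\end{equation}
\end{lemma}

\begin{proof}
Take an interior belief $p$ with $A(p)=\{a,b\}$, and a column $x$ with $\one x=0$, $\Delta_a^bx=0$ and $X(a)x=0$. For small $\varepsilon>0$, the choice $(X(a)p,a)$ is optimal at $p$ and at $p\pm\varepsilon x$. Its advantage over $(X(b)p,b)$ is linear in the belief, nonnegative at $p\pm\varepsilon x$, and zero at $p$. It is therefore zero at $p+\varepsilon x$. So $(X(b)p,b)$ is optimal there, which forces $X(b)x=0$. Taking annihilators gives $L_b\subset L_a+\R\Delta_a^b$. The other inclusion is symmetric.
\end{proof}

\subsection{Robust Incentivizability}

Call $v:A\to\R^\Theta$ \emph{neutral} if $v(b)-v(a)$ is a multiple of $u(b)-u(a)$ for every edge $ab$. Every payoff $\lambda u+d$ is neutral. Call the task \emph{rigid} if there are no others.

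\begin{theorem}\label{thm:robust}
For every task and every $m$-profile $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is robustly incentivizable.
\item[(ii)] $X(a)=\Gamma(a)v(a)+\kappa(a)\one$, where each $\Gamma(a)$ is invertible and the $m$ rows of $v$ are neutral.
\item[(iii)] For each $a$ and $x\in L_a$, there is a neutral $v$ with $\bar v(a)=x$ and $\bar v(b)\in L_b$ for all $b$.
\end{enumerate}
If $m\le|\Theta|-3$, the equivalence persists when (i) is required only for $t$ near zero.
\end{theorem}

\begin{proof}
Statement (ii) gives (iii) by taking linear combinations of rows, and (iii) gives (ii) by Lemma~\ref{lem:basis}. Given (ii), take $\mu=\Gamma$. The functions $w_a(p)=\|(v(a)+t)p\|^2$ satisfy Proposition~\ref{prop:glue} for $X_t$, which proves (i).

Assume (i), put $f(a)=\mu(a)^{-1}\bar X(a)$, and fix an edge $ab$. The row space of $\bar X_t(a)$ is that of $f(a)+\bar t$. Lemma~\ref{lem:adj} with $t=-f(a)$ shows that each row of $f(b)-f(a)$ is a multiple of $\Delta_a^b$. By Lemma~\ref{lem:integrate}, each row of $f$ is the projection of a neutral payoff. This is (ii).

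For the last claim, work in $\V/\R\Delta_a^b$, which has dimension $|\Theta|-2>m$. By Lemma~\ref{lem:adj}, a row $y$ of $f(b)-f(a)$ lies in the row space of $f(a)+\bar t$ for all small $t$. If $y\ne0$ in the quotient, this fails for almost every $t$. So $y=0$, and we conclude as before.
\end{proof}

Condition (iii) can be checked by linear algebra once $G$ is known.

\begin{corollary}\label{cor:rigid}
Fix any $m$. Robust incentivizability and joint alignment coincide for $m$-profiles if and only if the task is rigid.
\end{corollary}

\begin{proof}
In a rigid task, (ii) is joint alignment. Otherwise some neutral $v$ has different multipliers on two edges, and by connectedness on two edges $ab$ and $ac$. Subtract a payoff $\lambda u+d$ so that $v(a)=v(b)=0$ and $\bar v(c)\ne0$. The profile $(v,0,\dots,0)$ is robustly incentivizable. By \eqref{eq:center}, any element $(\lambda,d)$ of a center satisfies $d=\lambda\bar u(a)=\lambda\bar u(b)$, so it is zero. This contradicts $L_c\ne0$.
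\end{proof}

\noindent\textbf{Remark.} Theorem~1 of CWZ takes a one-block graph with a minimum cycle basis, and assumes of each cycle $C$ in it that $|C|<|\Theta|-m+1$ (the length condition) and that the payoff differences around $C$ have rank $|C|-1$ (the rank condition). The rank condition forces the multipliers of a neutral payoff to be constant on each basis cycle. So the part of any cycle that carries a given multiplier lies in the cycle space, and is therefore empty or the whole cycle. Any two edges of a one-block graph lie on a common cycle, so the task is rigid. Hence the length condition can be deleted. In particular, the case $m=|\Theta|-2$ left out by CWZ is covered. Example~\ref{ex:reject} shows that small perturbations do not suffice in that case.

\subsection{Edge Centers and Pivots}

From now on we do not assume robustness. An \emph{$m$-system} is a family of subspaces $L_a\subset\V$ of dimension at most $m$ that satisfies \eqref{eq:adj} on every edge. Incentivizable $m$-profiles give $m$-systems. The arguments about systems below remain valid if $\V$ is replaced by any larger finite-dimensional space.

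The \emph{center of the edge} $ab$ is $J_{ab}=\Lambda_a\cap\Lambda_b$. By \eqref{eq:adj}, each element of $\Lambda_a$ differs from an element of $\Lambda_b$ by a multiple of $e_a$. That element of $\Lambda_b$ lies in $\Lambda_a$ too, so
\begin{equation}\label{eq:edge}
\Lambda_a=J_{ab}+\spn a,\qquad \Lambda_b=J_{ab}+\spn b .
\end{equation}
An action is a \emph{pivot} if two edges at it have different centers. Suppose that a walk has first and last edge centers $J$ and $J'$, and that $Z$ contains all pivots at its internal vertices. Applying \eqref{eq:edge} at each of these vertices gives
\begin{equation}\label{eq:walk}
J+\spn Z=J'+\spn Z .
\end{equation}

\begin{lemma}\label{lem:triangle}
If $abc$ is a triangle of $G$ and $J_{ab}\ne J_{ac}$, then $J_{ab}$ contains a vector $e_a+\beta e_b+\gamma e_c$.
\end{lemma}

\begin{proof}
If $J_{ac}\subsetneq J_{ab}$, then $J_{ab}\subset J_{ac}+\spn a$ gives $e_a\in J_{ab}$. Otherwise take $x\in J_{ac}\setminus J_{ab}$. By \eqref{eq:edge}, $x=y+\alpha e_a$ with $y\in J_{ab}$ and $\alpha\ne0$. Also $x\in\Lambda_c\subset\Lambda_b+\spn c=J_{ab}+\spn{b,c}$. Hence $e_a\in J_{ab}+\spn{b,c}$.
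\end{proof}

The next lemma is the key step. Its bounds do not depend on the size of the task.

\begin{lemma}[Few pivots]\label{lem:pivot}
Let $G$ be one-block and let Assumption~\ref{ass:gp} hold. For any $m$-system there are an integer $t\le m$, a set $Z$ of at most $3t$ actions containing all pivots, and a subspace $O$, such that every edge center $J$ satisfies
\[J+\spn Z=O\qquad\text{and}\qquad\dim(J\cap\spn Z)\ge t .\]
\end{lemma}

\begin{proof}
If there is no pivot, take $t=0$ and $Z=\emptyset$. Otherwise some edge $ab$ has $\Lambda_a\ne\Lambda_b$, and then $\dim J_{ab}\le m$. Let $J_0$ be an edge center of least dimension, so that $\dim J_0\le m$.

Start with $Z=\emptyset$. Suppose that $t\le m$ steps have been made, that $|Z|\le3t$ and $\dim(J_0\cap\spn Z)\ge t$, and that some pivot lies outside $Z$. Let $a$ be such a pivot nearest to the edge with center $J_0$. By \eqref{eq:walk}, some edge at $a$ has a center $J\subset J_0+\spn Z$.

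Another edge at $a$ has a different center. Since $G-a$ is connected, Lemma~\ref{lem:geom}(c) links the two edges by a chain of triangles at $a$. At the first change of center along this chain we find a triangle $abc$ with $J_{ab}=J\ne J_{ac}$. By Lemma~\ref{lem:triangle},
\[e_a+\beta e_b+\gamma e_c=x+y\qquad\text{for some }x\in J_0,\ y\in\spn Z .\]
The set $Z'=Z\cup\{a,b,c\}$ has at most $3m+3$ elements, so it is independent. The vector $x$ lies in $\spn{Z'}$ and has coefficient one on $e_a$, so $x\notin\spn Z$. Hence $\dim(J_0\cap\spn{Z'})\ge t+1$. Replace $Z$ by $Z'$.

As $\dim J_0\le m$, the process stops after $t\le m$ steps, and $Z$ then contains all pivots. By \eqref{eq:walk}, $J+\spn Z=O:=J_0+\spn Z$ for every edge center $J$. Finally,
\begin{equation}\label{eq:count}
\dim(J\cap\spn Z)=\dim(J_0\cap\spn Z)+\dim J-\dim J_0\ge t .\qedhere
\end{equation}
\end{proof}

\subsection{One-Block Graph}

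A \emph{regret question} is a question $\sum_hc_h(u(a)-u(h))$ whose coefficients $c_h$ do not depend on the chosen action $a$. Adding it to a profile adds the vector $\sum_hc_he_h$ to every $\Lambda_a$.

\begin{theorem}\label{thm:complete}
Let $G$ be one-block and let Assumption~\ref{ass:gp} hold. Every incentivizable $m$-profile becomes jointly aligned after at most $2m$ regret questions are added.
\end{theorem}

\begin{proof}
Take $t$, $Z$ and $O$ from Lemma~\ref{lem:pivot}. For each edge center $J$, the space $\spn Z$ maps onto $O/J$, and
\[\dim O/J=|Z|-\dim(J\cap\spn Z)\le2t .\]
Almost every choice of $2t$ vectors in $\spn Z$ therefore spans all of these finitely many quotients. Let $D$ be the span of such a choice, and add the corresponding regret questions. Since $J+D=O$ for all $J$, equation \eqref{eq:edge} gives $\Lambda_a+D=O+\spn a$. So the enlarged profile has center $O$.
\end{proof}

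Now suppose the experimenter wants a single statistic $Y:A\to\R^\Theta$ with $\bar Y\not\equiv0$. Say that $X$ \emph{reveals} $Y$ if $\bar Y(a)\in L_a$ for all $a$, so that $Y(a)p$ can be computed from the answers. Let $n(Y)$ be the least number of questions in an incentivizable profile that reveals $Y$. Let $n^*(Y)$ be the least number in a jointly aligned one. Up to the treatment of additive constants, $n^*$ is the weak-alignment index of CWZ.

\begin{corollary}\label{cor:budget}
Let $G$ be one-block. If Assumption~\ref{ass:gp} holds with $m=n(Y)$, then
\[n(Y)\le n^*(Y)\le3n(Y).\]
If every set of at most $|\Theta|$ actions is independent, as it is for almost all payoffs, then $n^*(Y)\le3n(Y)+1$ for all $Y$, whatever the numbers of states and actions.
\end{corollary}

\begin{proof}
The first claim follows from Theorems~\ref{thm:robust} and~\ref{thm:complete}. For the second, put $m=n(Y)$. Either $|\Theta|\ge3m+3$ and the first claim applies, or the entire belief can be asked for with $|\Theta|-1\le3m+1$ action-independent questions.
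\end{proof}

\begin{proposition}[Optimality]\label{prop:sharp}
For every $m$ there is a task with $6m$ states, $6m$ independent actions and a one-block graph, together with a statistic $Y$, such that $n(Y)=m$ and $n^*(Y)=3m$. Hence $2m$ cannot be lowered in Theorem~\ref{thm:complete}, even if arbitrary supplemental questions are allowed.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}.

\subsection{Highly Connected Graph}

We next find when no supplemental question is ever needed. The following lemma does not use Assumption~\ref{ass:gp}.

\begin{lemma}\label{lem:allpairs}
If an $m$-system satisfies \eqref{eq:adj} for all pairs of actions and $\dim\spn A\ge m+3$, then it has a center.
\end{lemma}

\begin{proof}
If all $\Lambda_a$ are equal, their common value is a center. Otherwise fix $a,b$ with $\Lambda_a\ne\Lambda_b$, and put $F=\Lambda_a+\spn b$. As $\dim F\le m+2$, some action $c$ has $e_c\notin F$.

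Take any such $c$ and put $O_c=\Lambda_c\cap F$. Since $\Lambda_c\subset\Lambda_a+\spn c$, we have $\Lambda_c=O_c+\spn c$. If $x$ is an action with $e_x\in F$, then $\Lambda_x\subset\Lambda_a+\spn x\subset F$. Intersecting $\Lambda_x+\spn c=O_c+\spn{c,x}$ with $F$ gives $\Lambda_x=O_c+\spn x$.

In particular, $\Lambda_a$ and $\Lambda_b$ are distinct spaces that contain $O_c$ with codimension at most one. So $O_c=\Lambda_a\cap\Lambda_b$ does not depend on $c$, and it is a center.
\end{proof}

\begin{theorem}\label{thm:conn}
Let $|A|\ge3$ and let Assumption~\ref{ass:gp} hold. Every incentivizable $m$-profile is jointly aligned if and only if $G$ is $(m+2)$-connected.
\end{theorem}

\begin{proof}
Suppose that $G$ is $(m+2)$-connected. We show that every $m$-system has a center. Take $Z$ from Lemma~\ref{lem:pivot}, so that $|Z|\le3m$. Let $b$ and $c$ be distinct nonadjacent actions. By Menger's theorem, they are joined by $m+2$ paths with disjoint interiors. Let $Z_i$ be the set of pivots in the interior of the $i$-th path, and put $F=\Lambda_b+\spn c$. By \eqref{eq:edge} and \eqref{eq:walk},
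\[\Lambda_c\subset F+\spn{Z_i},\qquad i=1,\dots,m+2 .\]
Suppose that $x\in\Lambda_c\setminus F$. Write $x=f_i+y_i$ with $f_i\in F$ and $0\ne y_i\in\spn{Z_i}$. Then $F$ contains the $m+3$ vectors
\[e_b,\quad e_c,\quad y_2-y_1,\quad\dots,\quad y_{m+2}-y_1 .\]
They are linearly independent, because $Z\cup\{b,c\}$ is independent and the $Z_i$ are disjoint subsets of $Z\setminus\{b,c\}$. This contradicts $\dim F\le m+2$. Hence $\Lambda_c\subset\Lambda_b+\spn c$, and by symmetry \eqref{eq:adj} holds for all pairs. Since $|A|\ge m+3$, Assumption~\ref{ass:gp} gives $\dim\spn A\ge m+3$, and Lemma~\ref{lem:allpairs} provides a center.

Conversely, suppose that $G$ is not $(m+2)$-connected. If $|A|\le m+2$, pad the profile of Example~\ref{ex:reject} with zero questions. Otherwise some set $H$ of at most $m+1$ actions separates two actions $b$ and $c$. Enlarge it, avoiding $b$ and $c$, so that $|H|=m+1$. Use Proposition~\ref{prop:regret}(a) with $z(b)$ and $z(c)$ not proportional. This $m$-profile is incentivizable. A center would give $\Lambda_b+\spn c=\Lambda_c+\spn b$, that is,
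\[z(b)^\perp+\spn{b,c}=z(c)^\perp+\spn{b,c}.\]
Since $H\cup\{b,c\}$ is independent, this forces $z(b)$ and $z(c)$ to be proportional, a contradiction.
\end{proof}

\section{More General Cases}\label{sec:general}

\subsection{Product Graph}

In a \emph{product task}, $\Theta=\prod_i\Theta_i$, $A=\prod_iA_i$ and $u(a;\theta)=\sum_iu_i(a_i;\theta_i)$. The optimal set at a belief is the product of the optimal sets at its marginals, so $G$ is the Cartesian product of the graphs $G_i$. Following CWZ, $X$ is \emph{taskwise jointly aligned} if
\[X(a)=\Gamma(a)\Big(\sum_i\lambda_iu_i(a_i)+d\Big)+\kappa(a)\one\]
with $\lambda_i\in\R^m$ and each $\Gamma(a)$ invertible. Their Theorem~2 derives this form from robustness.

\begin{theorem}\label{thm:prod}
Suppose that each component task satisfies Assumption~\ref{ass:gp}. Every incentivizable $m$-profile is taskwise jointly aligned if and only if at most one task has two actions and every other task has an $(m+2)$-connected graph.
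\end{theorem}

The proof is in Appendix~\ref{app:proofs}. For a test made of any number of MCQs with $k\ge3$ answers each, the condition is again $m\le k-3$.

\subsection{Multiple-Block Graph}

When $G$ has cut-vertices, the natural target is robust incentivizability instead of joint alignment. If all actions are independent, the same $2m$ questions suffice, however many blocks there are.

\begin{proposition}\label{prop:blocks}
Suppose that $A$ is independent, and let $G$ be arbitrary. Every incentivizable $m$-profile becomes robustly incentivizable after at most $2m$ regret questions are added.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. The task in Proposition~\ref{prop:sharp} is rigid by the remark after Corollary~\ref{cor:rigid}, so this bound is also optimal.

\subsection{Payoffs Not in General Position}

Assumption~\ref{ass:gp} asks for more independence than the rank condition of CWZ. Some strengthening is unavoidable once robustness is dropped.

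\begin{proposition}\label{prop:gap}
For every $k$ there is a task that satisfies all hypotheses of Theorem~1 of CWZ for $m=1$, and an incentivizable single question $Y$, such that every robustly incentivizable profile revealing $Y$ has at least $k$ questions.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. Complete graphs, on the other hand, need very little independence. By Lemmas~\ref{lem:adj} and~\ref{lem:allpairs}, if $G$ is complete and \emph{some} $m+3$ actions are independent, then every incentivizable $m$-profile is jointly aligned.

We do not know whether $3m+3$ is the least order of independence for which Theorem~\ref{thm:conn} holds. In particular, that theorem does not cover tasks with $|\Theta|<\min\{|A|,3m+3\}$. Theorem~\ref{thm:robust} and the second part of Corollary~\ref{cor:budget} do apply to them.

\subsection{Comparison with PS25 and CWZ}

Theorem~2 of PS25 proves that alignment is necessary for one question when $G$ is complete, $|A|\ge4$, and every four actions are independent. PS25 also reach some incomplete graphs through a richness condition on cycles. Theorem~\ref{thm:conn} treats every $m$ and gives a condition that is both necessary and sufficient. Their product theorem concerns one question and needs at least three tasks to be involved. Theorem~\ref{thm:prod} concerns all $m$-profiles, including those that depend on only one or two tasks, so neither result contains the other.

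Theorem~\ref{thm:robust} extends Theorem~1 of CWZ to all tasks. Theorems~\ref{thm:complete}--\ref{thm:prod} remove robustness, which all their necessity results assume. A later seminar abstract (Chen, Wang, and Zhang, 2026b) announces a rank formula for the minimum number of questions, and keeps robustness in the characterization of a fixed profile. Our comparisons refer to their February 2026 paper. Propositions~\ref{prop:sharp} and~\ref{prop:gap} show that, in the model above, the number of questions needed by aligned designs can strictly exceed the true minimum.

\section{Related Literature}\label{sec:lit}

An action together with its reports is a set-valued property of the belief, in the sense of the elicitation literature (Lambert, Pennock, and Shoham, 2008; Frongillo and Kash, 2021). Proposition~\ref{prop:glue} uses the standard correspondence between such properties and convex functions.

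The space of neutral payoffs is not new. Payoffs whose differences are proportional across adjacent actions appear in the study of best-response equivalence by Morris and Ui (2004). In convex geometry such maps are edge deformations of a geometric graph, and our rigidity corresponds to indecomposability (Kallay, 1982; Padrol and Poullot, 2025). Criteria from that literature can be used to apply Corollary~\ref{cor:rigid}. Lemma~\ref{lem:allpairs} is a variant of the classical fact that lines which meet pairwise are concurrent or coplanar. For Menger's theorem and block decompositions, see Diestel (2017).

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Chen, Y.-C., R. Wang, and X. Zhang (2026a): ``How to Ask for Belief Statistics without Distortion?'' arXiv:2602.10474.
\item Chen, Y.-C., R. Wang, and X. Zhang (2026b): ``The Counterfactual Scoring Rule: Designing Belief-Elicitation Questions,'' seminar abstract, National Taiwan University, June.
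\item Diestel, R. (2017): \emph{Graph Theory}, 5th ed., Springer.
\item Exley, C. L., and J. B. Kessler (2022): ``The Gender Gap in Self-Promotion,'' \emph{Quarterly Journal of Economics}, 137, 1345--1381.
\item Frongillo, R. M., and I. A. Kash (2021): ``General Truthfulness Characterizations via Convex Analysis,'' \emph{Games and Economic Behavior}, 130, 636--662.
\item Kallay, M. (1982): ``Indecomposable Polytopes,'' \emph{Israel Journal of Mathematics}, 41, 235--243.
\item Lambert, N. S., D. M. Pennock, and Y. Shoham (2008): ``Eliciting Properties of Probability Distributions,'' \emph{Proceedings of the 9th ACM Conference on Electronic Commerce}, 129--138.
\item Morris, S., and T. Ui (2004): ``Best Response Equivalence,'' \emph{Games and Economic Behavior}, 49, 260--287.
\item Padrol, A., and G. Poullot (2025): ``The Graph of Implicit Edge Dependencies for Indecomposability and Beyond,'' arXiv:2512.05307.
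\item P\k{e}ski, M., and C. Stewart (2025): ``Nondistortionary Belief Elicitation,'' arXiv:2506.12167.
\item Savage, L. J. (1971): ``Elicitation of Personal Probabilities and Expectations,'' \emph{Journal of the American Statistical Association}, 66, 783--801.
\end{list}

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{The task.} Start from the MCQ task with actions $1$ and $2$. Using Lemma~\ref{lem:attach}, attach action $i$ to the edge $\{i-2,i-1\}$ for $i=3,\dots,3m$. For $j=1,\dots,m$ let $T_j=\{3j-2,3j-1,3j\}$. For each $c\in T_j$, attach an action $z_{j,c}$ to the edge $T_j\setminus\{c\}$. The result has $6m$ states and $6m$ independent actions. Its graph is one-block and has a cycle basis of triangles. Each component of $G-T_j$ is adjacent to exactly two members of $T_j$.

\emph{The questions.} For $a\notin T_j$, let $c_j(a)$ be the member of $T_j$ that is not adjacent to the component of $a$. For $a\in T_j$, let $c_j(a)$ be either of the other two members. Define
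\[X_j(a)=u(a)-\sum_{h\in T_j}u(h)+2u(c_j(a)),\qquad j=1,\dots,m .\]
With $\rho_h=(u(a)-u(h))p$, this gives $X_j(a)p=\sum_{h\in T_j}\rho_h-2\rho_{c_j(a)}$.

We claim that $(X_j(a)p)^2=(X_j(b)p)^2$ for every edge $ab$ and $p\in P_a\cap P_b$. If $a,b\notin T_j$, then $c_j(a)=c_j(b)$ and the claim is clear. Otherwise, say $T_j=\{a,g,h\}$. Then $\rho_a=0$, and we have three cases.
\begin{itemize}
\item For $a$ itself, $c_j(a)\in\{g,h\}$, so the square is $(\rho_g-\rho_h)^2$.
\item If $b\notin T_j$, then $c_j(b)\in\{g,h\}$ because $b$ is adjacent to $a$, so the square for $b$ is the same.
\item If $b\in T_j$, say $b=g$, then $\rho_g=0$ and both squares equal $\rho_h^2$.
\end{itemize}
Proposition~\ref{prop:glue} with $\phi_a(r)=\|r\|^2$ shows that $X$ is incentivizable.

\emph{The lower bound.} Let $Y(z_{j,c})=X_j(z_{j,c})$, and let $Y=X_1$ at the other actions. Then $n(Y)\le m$. Put $o_{j,c}=\sum_{h\in T_j}e_h-2e_c$, so that $\bar Y(z_{j,c})=e_{z_{j,c}}-o_{j,c}$. Let $N$ be the span of all the $e_{z_{j,c}}$. If a profile with center $O$ reveals $Y$, then $o_{j,c}\in O+N$ for all $j$ and $c$. These $3m$ vectors are linearly independent modulo $N$, because the $3\times3$ matrix with diagonal entries $-1$ and all other entries $1$ is invertible. So $\dim O\ge3m$, and Lemma~\ref{lem:basis} gives $n^*(Y)\ge3m$. Together with Corollary~\ref{cor:budget}, this yields $n(Y)=m$ and $n^*(Y)=3m$.
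\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
\emph{Sufficiency of the condition.} Put the binary task, if there is one, last. We prove the following by induction on the number of tasks. For any $m$-system, in any finite-dimensional space $\V$ containing the projected payoffs, there is a linear space $S$ of maps $a\mapsto\sum_i\lambda_i\bar u_i(a_i)+d$, with $d\in\V$, whose values at $a$ form $L_a$. Lemma~\ref{lem:basis} then gives taskwise joint alignment.

With one task we need a center. For two actions, \eqref{eq:edge} provides one. Otherwise the proof of Theorem~\ref{thm:conn} does.

With several tasks, write $a=(x,b)$ with $x\in A_1$, and put $e_x=(1,\bar u_1(x))\in E=\R\times\V$. For fixed $b$, the spaces $L_{x,b}$ form an $m$-system on task~1. So there is $O_b\subset E$ of dimension at most $m$ with
\[L_{x,b}+\R e_x=O_b+\R e_x\qquad\text{for all }x .\]
Let $bb'$ be an edge in the product of the remaining tasks, with payoff difference $\delta\in\V$. The edge from $(x,b)$ to $(x,b')$ gives
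\[O_b+\R\delta+\R e_x=O_{b'}+\R\delta+\R e_x\qquad\text{for all }x .\]
Any $m+2$ of the $e_x$, together with $\delta$, are linearly independent, since $\delta$ is a nonconstant function of a different coordinate of the state. Hence the $e_x$ span at least two dimensions modulo $O_b+\R\delta$, and likewise for $b'$. Intersecting over $x$ gives $O_b+\R\delta=O_{b'}+\R\delta$.

Thus $(O_b)_b$ is an $m$-system for the remaining tasks, in the larger space $E$. By induction, $O_b$ is the set of values at $b$ of a linear space of maps
\[b\mapsto\Big(\lambda_1,\ d+\sum_{i>1}\lambda_i\bar u_i(b_i)\Big).\]
By \eqref{eq:center}, $L_{x,b}$ is the set of values of the corresponding maps $d+\sum_{i>1}\lambda_i\bar u_i(b_i)-\lambda_1\bar u_1(x)$. This completes the induction.

\emph{Necessity of the condition.} A profile that is incentivizable for some of the tasks remains so in the full product: add the payoffs of the other tasks to $V$ and rescale.

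Suppose that task $i$ has at least three actions and $G_i$ is not $(m+2)$-connected. Take the unaligned profile given by Theorem~\ref{thm:conn}. If it were taskwise jointly aligned in the product, then fixing $a_{-i}$ and averaging over $\theta_{-i}$ would make it jointly aligned in task $i$, a contradiction.

Suppose instead that tasks 1 and 2 both have action set $\{0,1\}$, and put $x_i=u_i(1)-u_i(0)$. Ask $x_1+x_2$ if $(a_1,a_2)=(0,0)$, ask $x_1-x_2$ otherwise, and pad with zero questions. If $(0,0)$ ties with another pair at $p$, then $x_1p=0$ or $x_2p=0$, so the squared answers agree. By Proposition~\ref{prop:glue}, the profile is incentivizable.

Fix the actions in the other tasks, and let $f(a)=\sum_i\lambda_i\bar u_i(a_i)+d$ take values in $L_a$. Then $f=\alpha(a_1)\bar x_1+\beta(a_2)\bar x_2$ for some functions $\alpha$ and $\beta$, with
\[\alpha(1)=-\beta(1)=-\beta(0),\qquad\alpha(0)=-\beta(1),\qquad\alpha(0)=\beta(0).\]
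These equations force $f=0$. Since $L_a\ne0$, the profile is not taskwise jointly aligned.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Order the blocks $B_1,B_2,\dots$ so that $B_i$ meets $A_{i-1}$ in a single action $v_i$, where $A_0=\{v_1\}$ and $A_i=B_1\cup\dots\cup B_i$. Put $k_i=\dim(\Lambda_{v_i}\cap\spn{B_i})-1$.

\emph{Step 1: $\sum_ik_i\le m$.} Let $W_i=(\Lambda_{v_1}+\spn{A_i})/\spn{A_i}$, so that $\dim W_0\le m$. Applying \eqref{eq:adj} along a path in $A_{i-1}$ gives $\Lambda_{v_i}\subset\Lambda_{v_1}+\spn{A_{i-1}}$. The surjection $W_{i-1}\to W_i$ therefore kills the image of $\Lambda_{v_i}\cap\spn{B_i}$. That image has dimension $k_i$, since $\spn{B_i}\cap\spn{A_{i-1}}=\spn{v_i}$. Summing over $i$ proves the claim.

\emph{Step 2: at most $2k_i$ regret questions give the system a center on $B_i$.} The proofs of Lemma~\ref{lem:pivot} and Theorem~\ref{thm:complete} apply within $B_i$, with pivots defined by the edges of $B_i$. Indeed, a chain of triangles from Lemma~\ref{lem:geom}(c) stays in one block. If there is no pivot, no question is needed. Otherwise $t$ steps are made and $2t$ questions suffice.

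Let $J\subset\Lambda_{v_i}$ be the center of an edge of $B_i$ at $v_i$. If $e_{v_i}\notin J$ or $\dim J>\dim J_0$, then \eqref{eq:count} gives $k_i\ge t$. In the remaining case, rerun the construction with $J_0=J$, starting from $Z=\{v_i\}$. After $t$ steps we have $|Z|\le3t+1$ and $\dim(J_0\cap\spn Z)\ge t+1$. So again $k_i\ge t$ and $2t$ questions suffice.

\emph{Step 3.} Add all these questions, at most $2m$ in total. Adding a regret question preserves the existence of a center on a block, so the enlarged profile has a center on every block. Let $x\in L_a$. By \eqref{eq:center}, on a block containing $a$ there is a payoff $v=d-\lambda u$ with $\bar v(a)=x$ and $\bar v(b)\in L_b$ throughout the block. Extend $v$ in the same way through each cut-vertex, choosing the constant part of $d$ so that the values agree there. The blocks form a tree, so this defines a neutral $v$ on $A$. Now apply Theorem~\ref{thm:robust}(iii).
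\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By Lemma~\ref{lem:attach}, there is a task with independent actions $0,1,\dots,k$ whose graph is a star centered at $0$. Take its product with a binary task with actions $\pm$. The difference $y=u(+,j)-u(-,j)$ does not depend on $j$. For each $j\ge1$, attach an action $c_j$ at a belief whose optimal set is $\{\pm\}\times\{0,j\}$. Attach also an action $z_j$ at a belief whose optimal set is $\{\pm\}\times\{j\}$.

The graph consists of $k$ wheels with four spokes and $k$ further triangles, glued along edges. It is one-block and its triangles form a cycle basis. Each triangle is independent, and $|\Theta|\ge4$. So the hypotheses of CWZ hold for $m=1$, and the task is rigid.

Let $Y(a)=y$ and $\phi_a(r)=r^2$ for every action other than the $z_j$. Let
\[Y(z_j)=2u(-,j)-u(+,j)-u(z_j),\qquad
\phi_{z_j}(r)=\begin{cases}r^2,&r\ge0,\\ r^2/4,&r<0.\end{cases}\]
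Where $z_j$ and $(-,j)$ are both optimal, $Y(z_j)p=-yp\ge0$. Where $z_j$ and $(+,j)$ are both optimal, $Y(z_j)p=-2yp\le0$. In both cases $w_{z_j}(p)=(yp)^2$. So $Y$ is incentivizable by Proposition~\ref{prop:glue}.

By Corollary~\ref{cor:rigid}, a robustly incentivizable profile has a center $O$, which we may take of dimension at most its number of questions. If the profile reveals $Y$, then $e_{(-,j)}-\bar y\in O+\spn{z_1,\dots,z_k}$ for $j=1,\dots,k$. These $k$ vectors are linearly independent modulo $\spn{z_1,\dots,z_k}$. Hence $\dim O\ge k$.
\end{proof}

\section{Supplemental Results on Adjacency Graphs}\label{app:graph}

Let $\Omega$ be the relative interior of $\Delta(\Theta)$. Codimension is measured in its affine hull. We use the fact that a connected open subset of $\Omega$ remains path-connected when finitely many affine subspaces of codimension at least two are removed.

\begin{lemma}\label{lem:geom}
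\begin{enumerate}
\item[(a)] For every edge $ab$, we have $\Delta_a^b\ne0$, and $\{p\in\Omega:A(p)=\{a,b\}\}$ is a nonempty open subset of the hyperplane $u(a)p=u(b)p$.
\item[(b)] The beliefs with at least three optimal actions lie in finitely many affine subspaces of codimension two. The graph $G$ is connected, and so is the subgraph induced by any $A(p)$.
\item[(c)] Suppose that every set of at most four actions is independent. If neighbors $b$ and $c$ of $a$ are connected in $G-a$, then they are joined by a path consisting of neighbors of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each action is the unique optimum at some point of $\Omega$. So $u(a)p-u(b)p$ takes both signs on $\Omega$, and vanishes at some $q\in\Omega$. Mix a small amount of $q$ into a belief whose optimal set is $\{a,b\}$. Openness is clear.

(b) No three payoff vectors are collinear, since the middle one would never be uniquely optimal. This gives the first claim. Given $a,b\in A(p)$, intersect $\Omega$ with a ball around $p$ on which only actions in $A(p)$ can be optimal. This convex set contains beliefs at which $a$, respectively $b$, is uniquely optimal. Join them by a path along which at most two actions are optimal. The cells $P_x$ are closed and cover the path, so the ties along it give a walk from $a$ to $b$ within $A(p)$. The same argument on all of $\Omega$ shows that $G$ is connected.

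(c) Fix $q\in\Omega$ with $A(q)=\{a\}$. For $p\in\Omega\setminus P_a$, let $\pi(p)$ be the last point of the segment $[q,p]$ in $P_a$. The map $\pi$ is continuous, and $A(\pi(p))$ contains $a$ and at least one other action.

For $x\ne a$, the set $C_x=\{p\in P_x\cap\Omega:u(x)p>u(a)p\}$ is convex, and by (a) the sets of adjacent actions intersect. So $C_b$ and $C_c$ lie in one component $C$ of the open set $\Omega\setminus P_a$. Extend a segment from $q$ slightly past a belief in $\Omega$ with optimal set $\{a,b\}$. This shows that $A(\pi(p))=\{a,b\}$ on a nonempty open subset of $C$. The same holds for $c$.

By independence, the beliefs with at least four optimal actions lie in finitely many affine subspaces of codimension three. Their affine joins with $q$ have codimension at least two. Connect the two open subsets by a path in $C$ that avoids these joins. Along it, $A(\pi(p))$ has at most three elements. As in (b), we obtain actions $b=b_0,\dots,b_k=c$ such that each $\{a,b_i,b_{i+1}\}$ is the optimal set at a belief in $\Omega$. These three actions are independent, so a small change of belief can make any one of them suboptimal while the other two stay tied. Hence they form a triangle of $G$.
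\end{proof}

\begin{lemma}\label{lem:integrate}
If $f:A\to\V$ satisfies $f(b)-f(a)\in\R\Delta_a^b$ on every edge, then $f=\bar v$ for some neutral $v$.
\end{lemma}

\begin{proof}
Let $\xi$ be the vector field on $\Omega$ that equals $f(a)$ on the interior of $P_a$. By Lemma~\ref{lem:geom}(b), only adjacent cells meet in codimension one, and there the jump of $\xi$ is normal to the common face. The divergence theorem, applied cell by cell, shows that the distributional derivative of $\xi$ is symmetric. Since $\Omega$ is convex, the Poincar\'e lemma gives a Lipschitz function $g$ with gradient $\xi$.

On $P_a$ we have $g(p)=v(a)p$, where $v(a)=f(a)+k_a\one$ for some constant $k_a$. For an edge $ab$, continuity gives $(v(b)-v(a))p=0$ on the set in Lemma~\ref{lem:geom}(a). That set spans the kernel of $u(b)-u(a)$ in $\R^\Theta$, so $v$ is neutral.
\end{proof}

\begin{lemma}[Attaching an action]\label{lem:attach}
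Given a task and a belief $q$, one can add a state and an action $z$ so that the new graph is the old one with $z$ joined exactly to $A(q)$. Optimal sets at old beliefs and linear relations among the old vectors $e_a$ are unchanged, and $e_z$ lies outside their span.
\end{lemma}

\begin{proof}
In the new state $\theta^*$, give each old action $a$ the payoff $u(a)q$. Give $z$ the payoff $1+\max_au(a)q$ in $\theta^*$ and $-M$ in all other states, with $M$ large. Then $z$ is uniquely optimal at $\theta^*$ and never optimal at an old belief.

At a new belief $p$, old actions have the same payoffs as at the old belief $\sigma(p)=p|_\Theta+p(\theta^*)q$. So adjacency among old actions is unchanged. If $z$ is optimal, then $p(\theta^*)\ge1-O(1/M)$, so $\sigma(p)$ is close to $q$. For large $M$, only actions in $A(q)$ can therefore tie with $z$.

Conversely, let $c\in A(q)$, and move from $\theta^*$ to an old belief at which $c$ is uniquely optimal. After the starting point, $c$ is the unique best old action, and somewhere along the way it ties with $z$. So $c$ and $z$ are adjacent.

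Finally, the map $v\mapsto(v,vq)$ is linear and injective and sends $\one$ to $\one$, so the old relations are preserved. The functional $v\mapsto v(\theta^*)-v|_\Theta\,q$ vanishes on $\one$ and on all old payoffs, but not on $u(z)$. Hence $e_z$ is outside the span of the old vectors.
\end{proof}

\end{document}
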